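\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[inline]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Fl}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{The zero-dispersion limit of the Novikov--Veselov equation with non-smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
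\maketitle

\begin{abstract}
We study the Novikov--Veselov equation at zero energy as the dispersion parameter tends to zero. For every non-negative, compactly supported and H\"older continuous initial potential we prove that the solution has a weak limit at all times. The limit is bounded and non-negative, and it has the same integral as the initial potential. It is found by solving two degenerate nonlinear Beltrami equations, one in the space variable and one in the spectral variable. We obtain the same result for the mass density of the modified Novikov--Veselov equation and of the other flows in its hierarchy. We need no symmetry, no analyticity and no condition on the shape of the potential.
\end{abstract}

\section{Introduction}
Consider the Novikov--Veselov equation at zero energy with a small parameter $\hbar>0$,
\begin{equation}\label{EQ:NV}
 \partial_tV+\hbar^2(\partial^3+\db^3)V=\tfrac32\re\partial(V\,\Pi V),\qquad V(0)=V_0 .
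\end{equation}
Here $V$ is a real function of $(t,z)\in\R\times\C$, $\partial$ and $\db$ are the complex derivatives in $z$, and $\Pi=\partial\db^{-1}$ is the Beurling transform. The equation is an integrable extension of the Korteweg--de Vries equation to two space dimensions \cite{VN}. Its Lax operator is the semiclassical Schr\"odinger operator $-\hbar^2\Delta+V$.

Solutions of the Korteweg--de Vries equation develop oscillations of wavelength $\hbar$ once the dispersionless equation has broken down. Lax and Levermore \cite{LL} showed, for a single well, that they still have a weak limit as $\hbar\to0$, and they computed it from the spectral data of the initial potential. See also \cite{Ven}. In two space dimensions such a theorem was obtained only very recently, by Quastel and Rodriguez \cite{QR}. It concerns the Kadomtsev--Petviashvili II equation with smooth compactly supported data, and it rests on a representation of the solution by the Airy line ensemble. For \eqref{EQ:NV} the limit has, as far as we know, only been studied formally \cite{KM}. This leaves the question: does the solution of \eqref{EQ:NV} have a weak limit at all times, and how is the limit determined by $V_0$? We will answer both parts.

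The solutions we work with are built from the modified Novikov--Veselov equation
\begin{equation}\label{EQ:mNV}
 \partial_tu+\hbar^2(\partial^3+\db^3)u=\tfrac34\big[u\,\Pi(\bar u\partial u)+\partial u\,\Pi|u|^2+u\,\Pi^{-1}(\bar u\db u)+\db u\,\Pi^{-1}|u|^2\big]
\end{equation}
and the Miura map $\mathcal M_\hbar(u)=2\hbar\partial u+|u|^2$. We recall the result of Nachman, Perry and Tataru \cite{NPT}. It is stated there for $\hbar=1$, and the general case follows by rescaling $t$ and $z$.

\begin{thm}\label{Thm:NPT}
Equation \eqref{EQ:mNV} is globally well posed in $L^2(\C)$. A real potential $V_0\in\dot H^{-1}+L^1$ equals $\mathcal M_\hbar(u_0)$ for some $u_0\in L^2(\C)$ with $\partial u_0$ real if and only if $-\hbar^2\Delta+V_0\geq0$. For such potentials \eqref{EQ:NV} is globally well posed, and the solution is $V^\hbar(t)=\mathcal M_\hbar(u(t))$, where $u$ solves \eqref{EQ:mNV} with $u(0)=u_0$.
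\end{thm}

\subsection{Existence of the limit}
Our main theorem is the following.

\begin{thm}\label{Thm:Main}
Let $V_0\geq0$ be H\"older continuous with compact support, and let $V^\hbar$ be the solution of \eqref{EQ:NV}. There is a bounded function $V\geq0$ on $\R\times\C$, with $\int V(t)=\int V_0$ for all $t$, such that
\begin{equation*}
 \lim_{\hbar\to0}\ \sup_{|t|\leq T}\big|\langle V^\hbar(t)-V(t),\varphi\rangle\big|=0
\end{equation*}
for all $T>0$ and $\varphi\in C_0^\infty(\C)$. It is given by $V=4\db M$, where $M$ is the function from Theorem~\ref{Thm:Description} for $A=\frac12\sqrt{V_0}$ and $P(k)=k^3$.
\end{thm}

The sign condition is the natural one. A continuous potential satisfies $-\hbar^2\Delta+V_0\geq0$ for all small $\hbar$ exactly when $V_0\geq0$. Without positivity of the Lax operator, solutions of \eqref{EQ:NV} can blow up, see the discussion in \cite{NPT}.

We deduce Theorem~\ref{Thm:Main} from a result for the whole hierarchy of \eqref{EQ:mNV}. Let $\Sc_\hbar$ be the scattering transform of the defocusing Davey--Stewartson II equation, which is recalled in Section~\ref{SEC:scattering}. For a polynomial $P\in\C[k]$ we set
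\begin{equation}\label{EQ:flow}
 \Fl_\hbar^{\,t}q=\Sc_\hbar\big(e^{2it\im P/\hbar}\,\Sc_\hbar q\big),\qquad q\in L^2(\C).
\end{equation}
For $P(k)=k^3$ the solution of \eqref{EQ:mNV} is $u(t)=2\Fl_\hbar^{\,t}(u_0/2)$, see \cite{Perry25,NPT}.

\begin{assumption}\label{Assumption}
The function $A\colon\C\to[0,\infty)$ belongs to $C^{0,\mu}(\C)$ for some $\mu\in(0,1)$, and its support is contained in the open disc $\{|z|<R_0\}$.
\end{assumption}

\begin{thm}\label{Thm:Hierarchy}
Let $A$ satisfy Assumption~\ref{Assumption} and let $P$ be a polynomial. Suppose that $\hbar_n\to0$, $t_n\to t$, and $q_n\to q$ in $L^2(\C)$ with $|q|=A$. Then for every bounded continuous function $\varphi$
\begin{equation*}
 \lim_{n\to\infty}\int_\C\varphi\,\big|\Fl_{\hbar_n}^{\,t_n}q_n\big|^2\,dz=\int_\C\varphi(z)\,\db M(t,z)\,dz,
\end{equation*}
where $M$ is the function from Theorem~\ref{Thm:Description}. In particular the limit does not depend on the argument of $q$.
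\end{thm}

These theorems concern the weak limit only. We obtain no rate of convergence and no description of the oscillations, and we do not treat non-zero energy.

\subsection{Description of the limit}
For a number $A\geq0$ and $a\in\C$ we set
\begin{equation*}
 H_A(a)=\begin{cases}A^2/a,&|a|>A,\\ \bar a,&|a|\leq A.\end{cases}
\end{equation*}
The \emph{direct problem} with parameter $k\in\C$ is to find $X\in H^1_{loc}(\C)$ such that
\begin{equation}\label{EQ:direct}
 \db X=H_{A(z)}(\partial X)\quad\text{a.e.},\qquad X(z)=kz+\mathcal O(|z|^{-1})\quad\text{as }z\to\infty .
\end{equation}
Where $|\partial X|>A$ this is the complex eikonal equation $\partial X\,\db X=A^2$. Elsewhere it only says that $\nabla\im X=0$, so the solution need not be unique.

\begin{definition}\label{Def:admissible}
We write $\D f=(\partial f,\db f)$. Two pairs $(a,b)$ and $(a',b')$ in $\C^2$ are \emph{compatible} if $|b-b'|\leq|a-a'|$. A function $\Xi\in H^1_{loc}(\C^2)$ is \emph{admissible} if $\Xi(\cdot,k)$ solves \eqref{EQ:direct} for almost every $k$, and $\D_k\Xi(z,k)$ is compatible with $\D_k\Xi(z',k)$ for almost every $(z,z',k)$.
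\end{definition}

\begin{thm}\label{Thm:Description}
Let $A$ satisfy Assumption~\ref{Assumption} and let $P$ be a polynomial. There is a number $R_1$, depending only on $A$, such that the following holds.
\begin{enumerate}[label=$\roman*)$]
\item There exists an admissible function $\Xi$. For almost every $k$ there is exactly one $1$-Lipschitz function $G_k\colon\C\to\C$ such that $\db_k\Xi(z,k)=G_k(\partial_k\Xi(z,k))$ for almost every $z$. Up to a null set of $k$, it is independent of the choice of $\Xi$ and vanishes for $|k|>R_1$.
\item For every $(t,z)\in\R\times\C$ the inverse problem
\begin{equation}\label{EQ:inverse}
 \db_kU=G_k(\partial_kU)\quad\text{a.e.},\qquad U(k)=kz-tP(k)+\mathcal O(|k|^{-1})\quad\text{as }k\to\infty
\end{equation}
has a solution $U\in H^1_{loc}(\C)$, and all solutions coincide for $|k|>R_1$.
\item The function $M(t,z)=\lim_{k\to\infty}k\,(U(k)-kz+tP(k))$ is Lipschitz on $\R\times\C$. For all $t$ it satisfies $0\leq\db M(t,\cdot)\leq R_1^2$ and $\int\db M(t,z)\,dz=\int A^2\,dz$.
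\end{enumerate}
\end{thm}

Equations of the form \eqref{EQ:inverse} are the basis of the quasiclassical $\db$-dressing method of Konopelchenko, Mart\'inez Alonso and Ragnisco \cite{KMR}. It was applied to the dispersionless Novikov--Veselov equation by Konopelchenko and Moro \cite{KM}. In that method the equation is derived formally from a prescribed ansatz for the scattering data. Here we construct $G$ from the initial datum and prove that \eqref{EQ:inverse} governs the true solution at all times.

The semiclassical analysis of $\Sc_\hbar$ was begun by Assainova, Klein, McLaughlin and Miller \cite{AKMM}. They solved the eikonal equation for large $k$, and they observed that the WKB method breaks down for small $k$. Degenerate solutions of the complex eikonal equation were studied variationally by Magnanini and Talenti \cite{MT}. Astala, Clop, Faraco and J\"a\"askel\"ainen \cite{ACFJ} studied when a two-parameter family of maps determines a nonlinear Beltrami equation. Their equations are uniformly elliptic, which ours are not.

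Our proof uses no pointwise asymptotics of the scattering data. We show that the difference of two limits of logarithms of solutions to $\hbar\db\psi=q\bar\psi$ has non-negative Jacobian, however $q$ oscillates. In the variable $z$ we compare with explicit solutions for frozen potentials and obtain \eqref{EQ:direct}. This step follows the monotonicity method of Minty \cite{Minty} and the oscillating test functions of Tartar \cite{Tartar}. In the variable $k$ no explicit solutions are available, and we compare with the solutions at time zero. The main difficulty is to prove that there are enough of these to determine $G$. We do this by comparing two phase-space volumes.

\subsection{Organisation of the paper}
Section~\ref{SEC:pre} fixes the notation, recalls the scattering transform and establishes the comparison of limit phases. Section~\ref{SEC:aux} is devoted to the model problem \eqref{EQ:direct} and ends with the comparison of volumes. In Section~\ref{SEC:proof} we recover the mass density from a limit phase and then prove the three theorems.

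\section{Preliminaries}\label{SEC:pre}
We denote Lebesgue measure on $\C$ by $dz$ or $dk$, and discs by $B(z,r)$ and $B_r=B(0,r)$. The Cauchy transform is $\Ca f(z)=\frac1\pi\int\frac{f(w)}{z-w}\,dw$. The operator $\Pi=\partial\Ca$ is unitary on $L^2$, and its norm on $L^p$ tends to $1$ as $p\to2$. On functions supported in a fixed disc it is bounded from $L^\infty$ to $BMO$ and from $C^{0,\mu}$ to $C^{0,\mu}$. For these facts and for the linear Beltrami equation we refer to \cite{AIM}. We write $[f]_\mu$ for the H\"older seminorm and $\osc(f,B)=(\fint_B|f-\fint_Bf|^2)^{1/2}$.

The Jacobian of $f$ is $J(f)=|\partial f|^2-|\db f|^2$. Thus $J(f-g)\geq0$ means that $\D f$ and $\D g$ are compatible. Since $J(f)$ is the density of $d\re f\wedge d\im f$, weak convergence in $H^1_{loc}$ implies convergence of the Jacobians as distributions. If $T\in H^1_{loc}(\C)$ equals $\sum_jc_jz^j$ near the circle $|z|=R$, then Stokes' theorem gives the classical identity
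\begin{equation}\label{EQ:area}
 \int_{B_R}J(T)\,dz=\pi\sum_{j\in\mathbb Z}j|c_j|^2R^{2j}.
\end{equation}
The next lemma is a standard fact about monotone operators, written in complex notation.

\begin{lemma}\label{LE:extension}
Let $\Lambda\subset\C^2$ consist of mutually compatible pairs, and suppose that the set $\{a-\bar b\,|\,(a,b)\in\Lambda\}$ is dense in $\C$. Then $\Lambda$ lies in the graph of exactly one $1$-Lipschitz function on $\C$. Every pair that is compatible with all of $\Lambda$ lies on this graph.
\end{lemma}
\begin{proof}
In the coordinates $\vartheta=a-\bar b$, $p=a+\bar b$ compatibility reads
\begin{equation}\label{EQ:monotone}
 \langle p-p',\vartheta-\vartheta'\rangle_{\R^2}\geq0 .
\end{equation}
Let $(\vartheta_0,p_0)$ and $(\vartheta_1,p_1)$ be compatible with all of $\Lambda$. Choose points $(\vartheta,p)\in\Lambda$ with $\vartheta\to\frac12(\vartheta_0+\vartheta_1)$. The corresponding $p$ stay bounded, by \eqref{EQ:monotone} for three points of $\Lambda$ whose $\vartheta$-coordinates surround this midpoint. If $p_*$ is a limit point, then $\langle p_1-p_*,\vartheta_1-\vartheta_0\rangle\geq0$ and $\langle p_*-p_0,\vartheta_1-\vartheta_0\rangle\geq0$. Hence the two given pairs are compatible. By Kirszbraun's theorem $\Lambda$ lies in the graph of some $1$-Lipschitz function $G$. A pair $(a,b)$ compatible with $\Lambda$ is then compatible with $(a,G(a))$, so $b=G(a)$. This also gives uniqueness.
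\end{proof}

\begin{lemma}\label{LE:H}
Let $A,A'\geq0$ and $a,a'\in\C$ with $|a|\geq|a'|$ and $a\neq0$. Set $\xi=a-\overline{H_A(a)}=a(1-A^2/|a|^2)_+$ and $\xi'=a'-\overline{H_A(a')}$.
\begin{enumerate}[label=$\roman*)$]
\item We have $|H_A|\leq A$, $|H_A-H_{A'}|\leq2|A-A'|$ and
\begin{gather}
 |H_A(a)-H_A(a')|\leq\min(1,A/|a|)\,|a-a'|,\label{EQ:H1}\\
 |a-a'|^2-|H_A(a)-H_A(a')|^2\geq\frac{|\xi|}{|a|}|a-a'|^2\geq\frac{|\xi-\xi'|^3}{8|a|}.\label{EQ:H2}
\end{gather}
\item If a pair $(a_0,b_0)$ is compatible with $(a,A^2/a)$ for all $|a|>A$, then $b_0=H_A(a_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two bounds follow from $H_A(a)=\min(A,|a|)^2/a$. The estimate \eqref{EQ:H1} is clear unless $|a'|<A<|a|$. In that case it is the inequality $|a'-A^2/\bar a|\leq(A/|a|)|a'-a|$, which describes the disc $|a'|\leq A$. It implies \eqref{EQ:H2}, because $|\xi-\xi'|\leq2\min(|\xi|,|a-a'|)$.

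In $ii)$, if $|a_0|\geq A$ we let $a\to a_0$. If $|a_0|<A$, then $|\bar b_0-a|\leq|a_0-a|$ on the circle $|a|=A$. The set of $a$ satisfying this inequality is convex, so it contains $a_0$. Hence $\bar b_0=a_0$.
\end{proof}

\subsection{The scattering transform}\label{SEC:scattering}
The next proposition collects known results. The statements for Schwartz functions go back to Beals and Coifman \cite{BC} and Sung \cite{Sung}, and the extension to $L^2$ is \cite[Theorem~1.2]{NRT}. In the notation of Perry \cite{Perry16}, where $\hbar=1$, we have $q=u/2$, $s=\bar r/2$ and $(\alpha,\beta)=e^{kz}(\mu_1,\mu_2)$. The version with $\hbar$ is written out in \cite{AKMM}.

\begin{proposition}\label{PRO:scattering}
Let $\hbar>0$ and let $q$ be a Schwartz function. There are unique functions $\alpha,\beta$ of $(z,k)\in\C^2$ such that
\begin{equation}\label{EQ:Dirac}
 \hbar\db_z\alpha=q\bar\beta,\qquad\hbar\db_z\beta=q\bar\alpha,\qquad\lim_{z\to\infty}e^{-kz/\hbar}(\alpha,\beta)=(1,0).
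\end{equation}
They are smooth and $e^{-kz/\hbar}(\alpha,\beta)$ is bounded. The function
\begin{equation*}
 s(k)=\Sc_\hbar q(k)=\frac1{\pi\hbar}\int_\C\bar q\,e^{-\bar k\bar z/\hbar}\alpha\,dz
\end{equation*}
is a Schwartz function with $\norm{s}_{L^2}=\norm{q}_{L^2}$ and $\Sc_\hbar s=q$. The pair $(\alpha,\bar\beta)$ solves \eqref{EQ:Dirac} with $q$ replaced by $s$ and with $z$ and $k$ interchanged. The map $\Sc_\hbar$ extends to $L^2(\C)$ and is Lipschitz on bounded sets, with constants depending on $\hbar$.
\end{proposition}

\begin{lemma}\label{LE:phase}
In the setting of Proposition~\ref{PRO:scattering} we have $|\beta|<|\alpha|$ on $\C^2$. The \emph{phase} $\Xi^\hbar=\hbar\log\alpha$ of $q$ satisfies $|\db_z\Xi^\hbar|\leq|q|$ and $\partial_z\Xi^\hbar=k+\Pi\db_z\Xi^\hbar$. Moreover,
\begin{equation}\label{EQ:trace}
 \int_\C\db_z\Xi^\hbar(z,k)\,dz=\int_\C\frac{|s(k')|^2}{k-k'}\,dk'.
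\end{equation}
\end{lemma}
\begin{proof}
For $|c|=1$ the function $\psi_c=c\alpha+\bar c\beta$ solves $\hbar\db_z\psi_c=q\bar\psi_c$. Hence $\db_z\psi_c=w\psi_c$ with $|w|\leq|q|/\hbar$, and Liouville's theorem gives $\psi_c=ce^{kz/\hbar+\Ca w}$. So no $\psi_c$ has a zero, which means that $|\alpha|\neq|\beta|$ everywhere. Since $|\beta|<|\alpha|$ for large $z$, this holds on all of $\C^2$. Now $\db_z\Xi^\hbar=q\bar\beta/\alpha$, and $\Xi^\hbar-kz$ equals $\Ca\db_z\Xi^\hbar$ up to a constant. This gives the next two statements.

By comparing the coefficients of $1/z$ in $\Xi^\hbar$ and in $e^{-kz/\hbar}\alpha$, we see that the left side of \eqref{EQ:trace} equals $\int qe^{-kz/\hbar}\bar\beta\,dz$. This tends to zero as $k\to\infty$ by dominated convergence. Its $\db_k$-derivative is $\pi|s|^2$, because $\hbar\db_k\bar\beta=s\bar\alpha$. This proves \eqref{EQ:trace}.
\end{proof}

\subsection{Construction and comparison of limit phases}
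We now fix a sequence $\hbar_n\to0$.

\begin{definition}
Let $(q_n)$ be bounded in $L^2_{loc}(\C)$. We call $X$ a \emph{limit phase} for $(q_n)$ if it is the weak limit in $H^1_{loc}(\C)$ of functions $X_n$ satisfying
\begin{equation}\label{EQ:limit_phase}
 \db X_n=q_ne^{-2i\im X_n/\hbar_n}.
\end{equation}
\end{definition}

Equation \eqref{EQ:limit_phase} says that $\psi=e^{X_n/\hbar_n}$ solves $\hbar_n\db\psi=q_n\bar\psi$. It is preserved when a constant from $\R+2\pi i\hbar_n\mathbb Z$ is added to $X_n$. Hence a limit phase plus any constant is again a limit phase.

\begin{lemma}\label{LE:compactness}
Let $q_n$ be Schwartz functions, bounded in $L^2(\C)$, with phases $\Xi_n$ and transforms $s_n=\Sc_{\hbar_n}q_n$. Along a subsequence, and after subtracting constants, $\Xi_n$ converges weakly in $H^1_{loc}(\C^2)$ to a function $\Xi$. There are $C>0$ and $Q\in L^2(\C)$ such that, for almost every $k$, the function $\Xi(\cdot,k)$ is a limit phase for $(q_n)$ and
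\begin{equation}\label{EQ:slice_bounds}
 \norm{\partial_z\Xi(\cdot,k)-k}_{L^2(\C)}\leq C,\qquad|\db_z\Xi(\cdot,k)|\leq Q .
\end{equation}
The same holds with $z$ and $k$ interchanged and $q_n$ replaced by $s_n$.
\end{lemma}
\begin{proof}
Lemma~\ref{LE:phase}, applied to $q_n$ and to $s_n$, shows that $\nabla\Xi_n$ is bounded in $L^2_{loc}(\C^2)$. So we may assume that $\Xi_n-\gamma_n\to\Xi$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, for suitable constants $\gamma_n$. After a further extraction, almost every slice in either variable converges in $L^2_{loc}(\C)$, and $|q_n|$ has a weak limit $Q$ in $L^2$. Then \eqref{EQ:slice_bounds} follows from Lemma~\ref{LE:phase}.

Fix $k$ such that the slices converge, and put $r_n=\beta_n/\alpha_n$. For $|c|=1$ the function
\begin{equation*}
 X_n=\Xi_n(\cdot,k)+\hbar_n\log c+\hbar_n\log(1+\bar c^2r_n)
\end{equation*}
is a branch of $\hbar_n\log\psi_c$, so it solves \eqref{EQ:limit_phase}. Since $|r_n|<1$, the mean of $|\log(1+\bar c^2r_n)|^2$ over $c$ is at most $\pi^2/6$. We can therefore choose $c=c_n$ such that $\int|\log(1+\bar c^2r_n)|^2e^{-|z|^2}dz$ is bounded. Then $X_n-\gamma_n\to\Xi(\cdot,k)$ in $L^2_{loc}$. Since $|\db X_n|=|q_n|$, the convergence is also weak in $H^1_{loc}$. Changing $\gamma_n$ by $\mathcal O(\hbar_n)$ we may take it in $\R+2\pi i\hbar_n\mathbb Z$. The last statement follows from the symmetry in Proposition~\ref{PRO:scattering}.
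\end{proof}

The following comparison is the basic tool of the paper. It requires no regularity of the potentials.

\begin{lemma}\label{LE:comparison}
Let $X$ and $X'$ be limit phases for $(q_n)$ and $(q_n')$. For $0\leq\chi\in C_0^\infty(\C)$ and $\delta\in(0,1)$ it holds that
\begin{equation*}
 \int\chi J(X-X')\,dz\geq-C\limsup_{n\to\infty}\int\chi\big(\delta|q_n|^2+\delta^{-1}|q_n-q_n'|^2\big)\,dz
\end{equation*}
with an absolute constant $C$. In particular $J(X-X')\geq0$ almost everywhere in every open set on which $q_n-q_n'\to0$ in $L^2$.
\end{lemma}
\begin{proof}
Write $f_n=X_n-X_n'=g_n+i\theta_n$. By \eqref{EQ:limit_phase},
\begin{equation*}
 |\db f_n|\leq2|q_n||\sin(\theta_n/\hbar_n)|+|q_n-q_n'| .
\end{equation*}
Let $w$ be a smooth $\pi$-periodic function with mean one, supported in $\{|\sin|\leq\delta\}$, with $0\leq w\leq C/\delta$. Since $J(f_n)\geq-|\db f_n|^2$, we get
\begin{equation}\label{EQ:weighted}
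 w(\theta_n/\hbar_n)J(f_n)\geq-C\big(\delta|q_n|^2+\delta^{-1}|q_n-q_n'|^2\big).
\end{equation}
A primitive $W$ of $w-1$ is bounded. Integration by parts therefore gives
\begin{equation*}
 \int\chi\,\big(w(\theta_n/\hbar_n)-1\big)J(f_n)\,dz=\hbar_n\int\chi\,dg_n\wedge d\big[W(\theta_n/\hbar_n)\big]=\mathcal O(\hbar_n).
\end{equation*}
As $\int\chi J(f_n)\to\int\chi J(X-X')$, the claim follows from \eqref{EQ:weighted}.
\end{proof}

\begin{lemma}\label{LE:limit_equation}
If $q_n\to q$ in $L^2(\C)$, then every limit phase $X$ for $(q_n)$ satisfies $\db X=H_{|q|}(\partial X)$ almost everywhere.
\end{lemma}
\begin{proof}
Let $q_0\in\C$, $|a|>|q_0|$ and $\ell(z)=az+|q_0|^2\bar z/a$. The function
\begin{equation*}
 \psi=e^{\ell/\hbar}\big(1+(q_0/\bar a)e^{-2i\im\ell/\hbar}\big)
\end{equation*}
has no zeros and solves $\hbar\db\psi=q_0\bar\psi$. Hence $\ell$ is a limit phase for the constant sequence $q_0$. Lemma~\ref{LE:comparison} gives
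\begin{equation*}
 J(X-\ell)\geq-C(\delta|q|^2+\delta^{-1}|q-q_0|^2)\quad\text{a.e.}
\end{equation*}
Outside one null set this holds for a countable dense set of $(q_0,a,\delta)$, and then for all of them by continuity. At a point $z$ outside this null set we take $q_0=q(z)$, let $\delta\to0$, and apply Lemma~\ref{LE:H}~$ii)$.
\end{proof}

\section{Auxiliary results and model problem}\label{SEC:aux}
Throughout this section $A$ satisfies Assumption~\ref{Assumption}, unless we say otherwise. The parameter $\hbar$ does not appear. To a solution $X=X_k$ of \eqref{EQ:direct} we associate its Laurent coefficients $m_j(k)$ and the function $\xi(\cdot,k)$, defined by
\begin{equation}\label{EQ:Laurent}
 X_k(z)=kz+\sum_{j\geq1}m_j(k)z^{-j}\quad(|z|\geq R_0),\qquad\xi=\partial X_k-\overline{\db X_k}=2i\,\partial\im X_k .
\end{equation}

\begin{lemma}\label{LE:direct}
\begin{enumerate}[label=$\roman*)$]
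\item Problem \eqref{EQ:direct} has a solution for every $k$.
\item For any solutions $X_k$ and $X_{k'}$ and any $R\geq R_0$ we have $J(X_k-X_{k'})\geq0$ and
\begin{equation}\label{EQ:energy}
 \int_{B_R}J(X_k-X_{k'})\,dz\leq\pi R^2|k-k'|^2,\qquad|m_j(k)-m_j(k')|\leq R_0^{j+1}|k-k'| .
\end{equation}
\item The numbers $m_j(k)$, the function $\xi(\cdot,k)$, and $\D X_k$ on $\{\xi(\cdot,k)\neq0\}$ do not depend on the choice of solution. Moreover $m_j(0)=0$.
\item There are $R_1,L>0$ such that for $|k|\geq R_1$ the solution is unique and holomorphic in $k$, with
\begin{equation}\label{EQ:large_k}
 \partial X_k=k+\sum_{j\geq1}c_j(z)k^{-j},\qquad\db X_k=\sum_{j\geq1}d_j(z)k^{-j},\qquad d_1=A^2,
\end{equation}
and $|c_j|,|d_j|\leq L^{j+1}$. In particular $\db m_j=0$ outside $B_{R_1}$, and
\begin{equation}\label{EQ:mass_m1}
 \int_{B_{R_1}}\db m_1\,dk=\int_\C A^2\,dz .
\end{equation}
\end{enumerate}
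\end{lemma}
\begin{proof}
The solutions are the functions $kz+\Ca b$, where $b$ is a fixed point of $b\mapsto H_A(k+\Pi b)$. This is a non-expansive self-map of the bounded closed convex set $\{|b|\leq A\}\subset L^2$. It has a fixed point by Browder's theorem \cite{Browder}. This proves $i)$. Part $ii)$ follows from \eqref{EQ:H1} and \eqref{EQ:area}. For $k=k'$ it shows that the difference of two solutions has zero Jacobian, so $iii)$ follows from \eqref{EQ:H2} and the fact that $X_0=0$ is a solution.

For large $|k|$ the map $w\mapsto\Pi(A^2/(k+w))$ is a contraction of the unit ball of $C^{0,\mu}(\C)$. This is the argument of \cite{AKMM} in a different function space. The fixed point is holomorphic in $k$ and is $\mathcal O(|k|^{-1})$. It gives a solution with $\partial X_k=k+w$ and $|\partial X_k|>\sup A$. Then $\xi\neq0$ everywhere, so the solution is unique by $iii)$. Cauchy's estimates give \eqref{EQ:large_k}. Finally $\pi m_1(k)=\int\db X_k\,dz=k^{-1}\int A^2+\mathcal O(|k|^{-2})$, and \eqref{EQ:mass_m1} follows from Stokes' theorem.
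\end{proof}

Our next goal is the continuity of $\xi$. For autonomous very degenerate equations, results of this kind are due to Santambrogio and Vespri \cite{SV} and Colombo and Figalli \cite{CF}. Our coefficient is only H\"older continuous and may vanish, so we give a direct proof. It combines the usual excess decay argument with a Liouville theorem.

\begin{lemma}\label{LE:flat}
For $\kappa\in(0,1)$ there are $\delta,C>0$, depending only on $\kappa$ and $\mu$, with the following property. Let $X\in H^1(B)$ solve $\db X=H_A(\partial X)$ in $B=B(z_0,r)$. Suppose that $a_0\neq0$, $A(z_0)\leq\kappa|a_0|$ and
\begin{equation*}
 \varepsilon:=\Big(\fint_B|\partial X-a_0|^2\Big)^{1/2}+r^\mu[A]_\mu\leq\delta|a_0| .
\end{equation*}
Then $\sup|\partial X-a_0|+r^\mu[\partial X]_\mu\leq C\varepsilon$ on $B(z_0,r/2)$.
\end{lemma}
\begin{proof}
By scaling $z$, $X$ and $A$ we may assume $z_0=0$ and $r=|a_0|=1$. Fix $\kappa'\in(\kappa,1)$ and $z_1\in B_{1/2}$. For $\rho\leq\frac12$ let $a_\rho$ be the mean of $\partial X$ over $B(z_1,\rho)$, and set $E(\rho)=\osc(\partial X,B(z_1,\rho))$. Suppose that
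\begin{equation}\label{EQ:induction}
 \tfrac12\leq|a_\rho|\leq2\qquad\text{and}\qquad A(z_1)\leq\kappa'|a_\rho| .
\end{equation}
Put $f=X-a_\rho z-H_{A(z_1)}(a_\rho)\bar z$, and rescale $B(z_1,\rho)$ to $B_1$ without changing the size of $\nabla f$. With $\nu=-A(z_1)^2/a_\rho^2$, Lemma~\ref{LE:H} and Taylor's formula give
\begin{equation*}
 |\db f|\leq\kappa'|\partial f|+2\varepsilon\rho^\mu,\qquad|\db f-\nu\partial f|\leq C\min(|\partial f|,|\partial f|^2)+2\varepsilon\rho^\mu .
\end{equation*}
Choose $p\in(2,4)$ with $\kappa'\norm{\Pi}_{L^p\to L^p}<1$. The first inequality and the interior $L^p$ estimate for the Beltrami equation give $\norm{\nabla f}_{L^p(B_{1/2})}\leq C(E(\rho)+\varepsilon\rho^\mu)$. By the second, $g=\boldsymbol 1_{B_{1/2}}(\db f-\nu\partial f)$ satisfies
\begin{equation*}
 \norm{g}_{L^2}\leq C\big(E(\rho)+\varepsilon\rho^\mu\big)^{p/2}+C\varepsilon\rho^\mu .
\end{equation*}
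Solve $\db v-\nu\partial v=g$ in $\C$ with $\norm{\nabla v}_{L^2}\leq C\norm{g}_{L^2}$. In $B_{1/2}$ the function $f-v$ is holomorphic in $z+\nu\bar z$. Interior estimates for it yield, for $\tau\leq\frac14$,
\begin{equation*}
 E(\tau\rho)\leq C\tau E(\rho)+C\tau^{-1}\big[(E(\rho)+\varepsilon\rho^\mu)^{p/2}+\varepsilon\rho^\mu\big].
\end{equation*}
Choose first $\tau$ with $C\tau\leq\tau^\mu/4$, then $K$ large, and then $\delta$ small. Induction gives $E(\rho)\leq K\varepsilon\rho^\mu$ for $\rho=\tau^j/2$, $j\geq0$. Along the induction $|a_\rho-a_0|\leq C\varepsilon$, so \eqref{EQ:induction} remains valid. The lemma now follows from Campanato's criterion.
\end{proof}

\begin{lemma}\label{LE:Liouville}
Let $A\geq0$ be a constant, and let $X$ be a Lipschitz solution of $\db X=H_A(\partial X)$ on $\C$. Then $\partial X-\overline{\db X}$ is constant.
\end{lemma}
\begin{proof}
We may assume $X(0)=0$. For $|a|>A$ the function $f_a=X-az-A^2\bar z/a$ solves $\db f_a=\nu_a\partial f_a$, where
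\begin{equation*}
 \nu_a=-\frac{A^2}{a\,\partial X}\quad\text{if }|\partial X|>A,\qquad\nu_a=\frac{\db X-A^2/a}{\partial X-a}\quad\text{if }|\partial X|\leq A .
\end{equation*}
The coefficient is holomorphic in $a$, and $|\nu_a|\leq A/|a|$ by \eqref{EQ:H1}. Let $\phi_a$ be the unique quasiconformal homeomorphism of $\C$ with coefficient $\nu_a$ that fixes $0$ and $1$. By the theorem of Ahlfors and Bers \cite{AB}, $\phi_a(z)$ is holomorphic in $a$ for each $z$. For large $|a|$ the map $f_a$ is a bi-Lipschitz homeomorphism of $\C$, so $f_a=f_a(1)\phi_a$. By analytic continuation this identity holds for all $|a|>A$.

If $f_a(1)=0$ for some $a$, then $X$ is affine and we are done. Otherwise every $f_a$ is injective. For $w=z-z'\neq0$ this means that $X(z)-X(z')\neq aw+A^2\bar w/a$ for all $|a|>A$. The right side takes every value outside the real segment $[-2A|w|,2A|w|]$. Hence $\im X$ is constant, and $\partial X-\overline{\db X}=0$.
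\end{proof}

\begin{proposition}\label{PRO:regularity}
The solutions of \eqref{EQ:direct} are Lipschitz and $\xi$ is continuous on $\C^2$. Every point of the open set $\Omega=\{(z,k)\,|\,\xi(z,k)\neq0\}$ has a bidisc neighbourhood $B\times B'\subset\Omega$ such that $k\mapsto\D X_k$ is a Lipschitz map from $B'$ to $C^{0,\mu}(\bar B)$.
\end{proposition}
\begin{proof}
We keep $k$ in a fixed bounded set, on which all constants may depend.

\emph{Step 1: the gradient is bounded.} Since $\partial X=k+\Pi\db X$ and $|\db X|\leq A$, we have $\osc(\partial X,B)\leq C_0$ for all discs $B$. The means of $\partial X$ over unit discs are also bounded by $C_0$. Let $K$ be larger than $C_0$, $2\sup A$ and $(C_0+[A]_\mu)/\delta$, with $\delta$ from Lemma~\ref{LE:flat} for $\kappa=\frac12$. Let $z_0$ be a Lebesgue point of $\partial X$. Either $|\partial X(z_0)|\leq K$, or the mean over some disc $B(z_0,r)$ with $r\leq1$ has modulus exactly $K$. In the second case Lemma~\ref{LE:flat} gives $|\partial X(z_0)|\leq CK$.

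\emph{Step 2: $\osc(\xi(\cdot,k),B(z,r))\to0$ as $r\to0$, uniformly in $z$ and $k$.} Suppose this fails along a sequence $(z_j,k_j,r_j)$. The functions $Y_j(w)=r_j^{-1}(X_{k_j}(z_j+r_jw)-X_{k_j}(z_j))$ are uniformly Lipschitz. We may assume that they converge locally uniformly to some $Y$ and that $A(z_j)\to A_\infty$. Then $\db Y_j=H_{A_\infty}(\partial Y_j)+o(1)$ locally uniformly. Hence $J(Y_j-aw-A_\infty^2\bar w/a)\geq-o(1)$ for $|a|>A_\infty$. Weak continuity of the Jacobian and Lemma~\ref{LE:H}~$ii)$ show that $\db Y=H_{A_\infty}(\partial Y)$. By Lemma~\ref{LE:Liouville}, $\xi_\infty=\partial Y-\overline{\db Y}$ is constant. From \eqref{EQ:H2} we get
\begin{equation*}
 |\partial Y_j-\overline{\db Y_j}-\xi_\infty|^3\leq CJ(Y_j-Y)+o(1).
\end{equation*}
The right side tends to zero as a distribution. So the left side tends to zero in $L^1_{loc}$, which is a contradiction.

\emph{Step 3: continuity.} Let $\xi_r(z,k)$ be the mean of $\xi(\cdot,k)$ over $B(z,r)$. It is continuous in $(r,z,k)$ by \eqref{EQ:H2}, \eqref{EQ:energy} and Step 1. Let $\eta>0$ and suppose that $|\xi_r(z,k)|\geq\eta$. Define $a_0$ by $a_0-\overline{H_{A(z)}(a_0)}=\xi_r$. Then $|a_0|\geq\eta$ and $A(z)\leq\kappa|a_0|$ with $\kappa=\kappa(\eta)<1$. On $B(z,r)$ Lemma~\ref{LE:H} gives
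\begin{equation*}
 (1-\kappa)|\partial X-a_0|\leq|\xi-\xi_r|+2r^\mu[A]_\mu .
\end{equation*}
By Step 2 there is an $r_\eta>0$, independent of $z$ and $k$, such that Lemma~\ref{LE:flat} applies for $r\leq r_\eta$ and gives $|\xi-\xi_r|\leq\eta$ on $B(z,r/2)$. After decreasing $r_\eta$, Step 2 also gives $|\xi_{r'}-\xi_r|\leq\eta$ for $r/2\leq r'\leq r$. Thus
\begin{equation*}
 r\leq r_\eta\ \text{ and }\ |\xi_r|\geq\eta\qquad\Longrightarrow\qquad|\xi_{r'}-\xi_r|\leq\eta\ \text{ for all }r'\leq r .
\end{equation*}
Apply this at the largest $r\leq r_\eta$ with $|\xi_r|\geq\eta$, if there is one. In all cases we find $|\xi_{r'}-\xi_{r''}|\leq4\eta$ for $r',r''\leq r_\eta$. So $\xi_r$ converges uniformly as $r\to0$, and $\xi$ is continuous.

\emph{Step 4: dependence on $k$.} Near a point of $\Omega$, Step 3 shows that $\partial X_k$ is bounded in $C^{0,\mu}$ and bounded away from zero, and that $A/|\partial X_k|$ is bounded away from one. The difference $T=X_k-X_{k'}$ solves
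\begin{equation}\label{EQ:linearised}
 \db T=-\frac{A^2}{\partial X_k\,\partial X_{k'}}\,\partial T .
\end{equation}
This equation is uniformly elliptic with a $C^{0,\mu}$ coefficient. Hence $|\nabla T|^2\leq CJ(T)$, and the interior Schauder estimate together with \eqref{EQ:energy} gives $\norm{\nabla T}_{C^{0,\mu}(\bar B)}\leq C|k-k'|$.
\end{proof}

We need one elementary lemma before the main result of the section.

\begin{lemma}\label{LE:curve}
Let $w(\lambda)=\lambda+\sum_{j\geq1}(c_j\lambda^{-j}-\overline{d_j\lambda^{-j}})$ with $|c_j|,|d_j|\leq L^{j+1}$, and let $R\geq4L$. Then $w$ maps $\{|\lambda|\geq R\}$ diffeomorphically onto the closed exterior of a Jordan curve contained in $B_{2R}$. The interior of the curve has area
\begin{equation*}
 \pi R^2-2\pi\re d_1+\pi\sum_{j\geq1}j\big(|d_j|^2-|c_j|^2\big)R^{-2j}.
\end{equation*}
\end{lemma}
\begin{proof}
On $\{|\lambda|\geq R\}$ the function $w(\lambda)-\lambda$ is bounded by $R/2$ and is $\frac12$-Lipschitz. Extending it to $\C$ with the same Lipschitz constant makes $w$ an orientation preserving homeomorphism of $\C$. The area is $\pi\sum_jj|w_j|^2$, where $w_j$ are the Fourier coefficients of $w$ on $|\lambda|=R$.
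\end{proof}

Now let $\Xi$ be admissible, and write $\Omega_k=\{z\,|\,(z,k)\in\Omega\}$. Cover $\Omega$ by countably many bidiscs $B\times B'$ as in Proposition~\ref{PRO:regularity}. On each of them we write
\begin{equation}\label{EQ:split}
 \Xi(z,k)=\Xi^0(z,k)+c(k),\qquad c(k)=\fint_B\Xi(z,k)\,dz .
\end{equation}
Here $c\in H^1(B')$. The function $\Xi^0$ does not depend on $\Xi$, by Lemma~\ref{LE:direct}~$iii)$, and it is a Lipschitz map from $B'$ to $C^{1,\mu}(\bar B)$. Apply Rademacher's theorem at a countable dense set of points $z$, and use the Arzel\`a--Ascoli theorem. This shows that $\Xi^0$ is differentiable at almost every $k$ as a map into $C^1(\bar B)$. So for almost every $k$ the function $\D_k\Xi(\cdot,k)$ has a $C^1$ representative on $\Omega_k$, which we use from now on. We set
\begin{equation*}
 \vartheta=\partial_k\Xi-\overline{\db_k\Xi}=2i\,\partial_k\im\Xi,\qquad N=\nabla_z\nabla_k\im\Xi .
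\end{equation*}
By \eqref{EQ:Laurent}, the Jacobians of $z\mapsto\vartheta$ and of $k\mapsto\xi$ both have modulus $|\det N|$. Finally we define
\begin{equation*}
 Z_k=\{z\in\Omega_k\,|\,\det N(z,k)\neq0\},\qquad\Lambda_k=\{\D_k\Xi(z,k)\,|\,z\in Z_k\}.
\end{equation*}
The set $Z_k$ is open and does not depend on $\Xi$. By admissibility and continuity, the pairs in $\Lambda_k$ are mutually compatible for almost every $k$.

\begin{thm}\label{THM:model}
Let $\Xi$ be admissible. For almost every $k$ the set $\vartheta(Z_k,k)$ has full measure in $\C$. Any two admissible functions give the same set $\Lambda_k$ for almost every $k$.
\end{thm}
\begin{proof}
We begin with two observations. First, let $T=X_{k+h}-X_k$ with $h\neq0$, for any choice of the two solutions. This map is Lipschitz, proper and of degree one, so $\int g(T)J(T)\,dz=\int g$ for all $g\in C_0^\infty(\C)$. Since $J(T)\geq0$, it follows that
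\begin{equation}\label{EQ:single_cover}
 \text{$T$ is injective on the set of points near which it is $C^1$ with $J(T)>0$.}
\end{equation}
Second, choose real numbers $h_j\to0$ such that the difference quotients of all the functions $c$ in \eqref{EQ:split} converge almost everywhere. Then for almost every $k$
\begin{equation}\label{EQ:quotients}
 h_j^{-1}\big(\Xi(\cdot,k+h_j)-\Xi(\cdot,k)\big)\to T_*:=(\partial_k\Xi+\db_k\Xi)(\cdot,k)\qquad\text{in }C^1_{loc}(\Omega_k),
\end{equation}
and all slices occurring here solve \eqref{EQ:direct}. The limit $T_*$ solves \eqref{EQ:linearised} with $k'=k$, and $\nabla\im T_*\neq0$ on $Z_k$. Hence $J(T_*)>0$ on $Z_k$.

\emph{Step 1: $\Lambda_k$ does not depend on $\Xi$.} Let $\Xi'=\Xi^0+c'$ be another admissible function on one of the bidiscs $B\times B'$, and suppose that $z_0\in Z_k\cap B$. Put $T_j=\Xi(\cdot,k+h_j)-\Xi'(\cdot,k)$. By \eqref{EQ:quotients}, $T_j(z_0)\to c(k)-c'(k)$, and $J(T_j)>0$ near $z_0$ for large $j$. Fix $R>\max(4R_0,|z_0|)$. By \eqref{EQ:energy} and Lemma~\ref{LE:curve}, $T_j$ maps $\{|z|>R\}$ conformally onto a set containing $\{|w|\geq2R|h_j|\}$. So \eqref{EQ:single_cover} forces $|T_j(z_0)|<2R|h_j|$, and $c(k)=c'(k)$. The gradient of $c-c'$ vanishes almost everywhere on $\{c=c'\}$. Hence $\D_k\Xi=\D_k\Xi'$ on $Z_k$ for almost every $k$.

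\emph{Step 2: $\vartheta(\cdot,k)$ is injective on $Z_k$.} Suppose that $\vartheta(z_1)=\vartheta(z_2)$ for distinct $z_1,z_2\in Z_k$, and put $p=\partial_k\Xi+\overline{\db_k\Xi}$. By \eqref{EQ:monotone} we have $\langle p(z)-p(z_2),\vartheta(z)-\vartheta(z_1)\rangle\geq0$ for $z$ near $z_1$. Since $\vartheta$ is a local diffeomorphism and $p$ is continuous, this gives $p(z_1)=p(z_2)$. Thus $T_*(z_1)=T_*(z_2)$. For large $j$ the difference quotient in \eqref{EQ:quotients} then takes this value near $z_1$ and near $z_2$, with positive Jacobian. This contradicts \eqref{EQ:single_cover}.

\emph{Step 3: comparison of volumes.} Let $R\geq4R_0$ and $R'\geq\max(4L,R_1)$. For $k\neq0$ and $|z|\geq R$ we have $\xi=\partial X_k\neq0$, by \eqref{EQ:energy} with $k'=0$. For almost every $k$ we get from \eqref{EQ:Laurent} that
\begin{equation*}
 \vartheta(z,k)=z+\sum_{j\geq1}\big(\partial m_j(k)z^{-j}-\overline{\db m_j(k)z^{-j}}\big),\qquad|z|\geq R .
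\end{equation*}
By Lemma~\ref{LE:curve}, the set $\{|z|\geq R\}$ is contained in $Z_k$ and is mapped onto the closed exterior of a Jordan curve. By Step 2, $Z_k\cap B_R$ is mapped injectively into the interior. The area $v(k)=|\C\setminus\vartheta(Z_k,k)|$ is therefore the area of the interior minus $\int_{\Omega_k\cap B_R}|\det N|\,dz$. Hence
\begin{equation*}
 v(k)\leq\pi R^2-2\pi\re\db m_1(k)+CR^{-2}\boldsymbol 1_{B_{R_1}}(k)-\int_{\Omega_k\cap B_R}|\det N|\,dz .
\end{equation*}
Let $I$ be the integral of $|\det N|$ over $\Omega\cap(B_R\times B_{R'})$. Integrating in $k$ and using \eqref{EQ:mass_m1} we obtain
\begin{equation}\label{EQ:volume_1}
 \int_{B_{R'}}v\,dk\leq\pi^2R^2R'^2-2\pi\int A^2\,dz+CR^{-2}-I .
\end{equation}

We now estimate $I$ by integrating in the other order. Fix $z$. The map $k\mapsto\xi(z,k)$ is continuous on $\bar B_{R'}$. By \eqref{EQ:large_k} and Lemma~\ref{LE:curve} it sends the boundary circle homeomorphically onto a Jordan curve enclosing an area of at least $\pi R'^2-2\pi A(z)^2-CR'^{-2}$. It therefore takes every value inside this curve. The non-zero values are taken at points of $\Omega$, where the map is locally Lipschitz. The area formula and integration over $z\in B_R$ give
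\begin{equation}\label{EQ:volume_2}
 I\geq\pi^2R^2R'^2-2\pi\int A^2\,dz-CR^2R'^{-2}.
\end{equation}
Combining \eqref{EQ:volume_1} and \eqref{EQ:volume_2} with $R'=R^2$ and letting $R\to\infty$, we find that $v=0$ almost everywhere.
\end{proof}

\section{Towards a proof of the main theorems}\label{SEC:proof}
It remains to read off the limit of $|q_n|^2$ from the limit of the phases. Weak convergence does not control the tail of the integral in \eqref{EQ:trace}. We therefore localise the potential and prove an inequality. Conservation of the total mass will turn it into an equality.

\subsection{Localisation of the mass}
\begin{lemma}\label{LE:large_parameter}
Let $B$ be a disc and $X_\lambda(z)=\lambda z+\sum_{j\geq0}n_j(z)\lambda^{-j}$, where $\norm{\nabla n_j}_{L^2(B)}\leq CL^j$. Let $Y_\lambda\in H^1(B)$ be given for $\lambda$ in an unbounded set, with $\norm{\partial Y_\lambda-\lambda}_{L^2(B)}\leq C$ and $|\db Y_\lambda|\leq Q$ for some $Q\in L^2(B)$. Suppose that for each such $\lambda$ we have $J(Y_\lambda-X_{\lambda'})\geq0$ in $B$ for almost every $|\lambda'|>2L$. Then, as $\lambda\to\infty$,
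\begin{equation*}
 \int_B\db Y_\lambda\,dz=\int_B\db n_0\,dz+\frac1\lambda\int_B\db n_1\,dz+o(|\lambda|^{-1}).
\end{equation*}
\end{lemma}
\begin{proof}
Set $F=Q+\sum_j(2L)^{-j}(|\partial n_j|+|\db n_j|)\in L^2(B)$ and $F_\lambda=F+|\partial Y_\lambda-\lambda|$. The set $E_\lambda=\{F_\lambda>|\lambda|/4\}$ has measure $\mathcal O(|\lambda|^{-2})$. Its contribution to each of the three integrals is at most $C|E_\lambda|^{1/2}\norm{F}_{L^2(E_\lambda)}=o(|\lambda|^{-1})$.

Let $|\lambda|\geq4L$. By continuity in $\lambda'$, for almost every $z\in B\setminus E_\lambda$ the pair $\D Y_\lambda(z)$ is compatible with $\D X_{\lambda'}(z)$ for all $|\lambda'|>2L$. The map $\lambda'\mapsto\partial Y_\lambda(z)-\sum_j\partial n_j(z)\lambda'^{-j}$ sends the disc $|\lambda'-\lambda|\leq F_\lambda(z)$ into itself. At a fixed point we have $\partial X_{\lambda'}(z)=\partial Y_\lambda(z)$. Compatibility then gives
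\begin{equation*}
 \db Y_\lambda(z)=\db X_{\lambda'}(z)=\db n_0(z)+\lambda^{-1}\db n_1(z)+\mathcal O\big((1+F_\lambda(z))^2|\lambda|^{-2}\big).
\end{equation*}
Since $F_\lambda$ is bounded in $L^2(B)$, the lemma follows by integration.
\end{proof}

\begin{lemma}\label{LE:mass}
In the setting of Lemma~\ref{LE:compactness}, suppose that $|q_n|^2dz$ converges vaguely to a measure $\rho$ and that $s_n\to0$ in $L^2(\C\setminus B_R)$. Then, after adding a constant to $\Xi$,
\begin{equation*}
 \Xi(z,k)=kz+\sum_{j\geq1}n_j(z)k^{-j}\quad\text{for }|k|>R,\qquad\text{and}\qquad0\leq\db n_1\,dz\leq\rho .
\end{equation*}
The same holds with $z,q_n$ and $k,s_n$ interchanged.
\end{lemma}
\begin{proof}
Since $|\db_k\Xi_n|\leq|s_n|$, the function $\Xi-kz$ is holomorphic in $|k|>R$. Its $k$-derivative is square integrable in $k$. Hence $\Xi-kz=\sum_{j\geq0}n_j(z)k^{-j}$. The coefficient $n_j$ is the mean of $k^j(\Xi-kz)$ over $R<|k|<2R$, so $\norm{\nabla n_j}_{L^2(\C)}\leq C(2R)^j$ by \eqref{EQ:slice_bounds}.

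Let $B$ be a disc, and choose $q_n'\in C_0^\infty(B)$ with $\norm{q_n'-q_n}_{L^2(B)}\to0$. Along a further subsequence, Lemma~\ref{LE:compactness} gives a limit $Y$ of the phases of $q_n'$. We may also assume that $|\Sc_{\hbar_n}q_n'|^2dk$ converges vaguely to a measure $\sigma$. The Plancherel identity gives $\sigma(\C)\leq\rho(\bar B)$. For $q_n'$ the integrand on the left of \eqref{EQ:trace} is supported in $B$. So we can pass to the limit in the sense of distributions in $k$, and we find for almost every $k$ that
\begin{equation*}
 \int_\C\frac{d\sigma(k')}{k-k'}=\int_B\db_zY(z,k)\,dz=\int_B\db n_0\,dz+\frac1k\int_B\db n_1\,dz+o(|k|^{-1}).
\end{equation*}
The second equality is Lemma~\ref{LE:large_parameter}. It applies because $J(Y(\cdot,k)-\Xi(\cdot,k'))\geq0$ in $B$ by Lemma~\ref{LE:comparison}.

For almost every $r$, the mean of the left side over $|k|=r$ is $-\int_{|k'|>r}d\sigma/k'$, and the mean of $k$ times the left side is $\sigma(B_r)$. Letting $r\to\infty$ we get
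\begin{equation*}
 \int_B\db n_0\,dz=0,\qquad\int_B\db n_1\,dz=\sigma(\C)\in[0,\rho(\bar B)].
\end{equation*}
The disc $B$ was arbitrary. So $n_0$ is entire with square integrable derivative, and hence constant. The bounds on $\db n_1$ follow by differentiation of measures. The last statement follows by symmetry.
\end{proof}

For Theorem~\ref{Thm:Main} we also need to invert the Miura map as $\hbar\to0$.

\begin{lemma}\label{LE:Miura}
Let $V_0$ be as in Theorem~\ref{Thm:Main} and let $\hbar_n\to0$. There are $u_n\in L^2(\C)$ with $\partial u_n$ real and $\mathcal M_{\hbar_n}(u_n)=V_0$, such that a subsequence converges in $L^2(\C)$ to a function $u$ with $|u|^2=V_0$.
\end{lemma}
\begin{proof}
We may assume $V_0\not\equiv0$. Since $V_0\geq0$, the equation $\hbar_n^2\Delta\psi=V_0\psi$ has a positive solution on every disc. By Harnack's inequality it has a positive solution $\psi_n\in C^2(\C)$ with $\psi_n(0)=1$. Put $\phi_n=\hbar_n\log\psi_n$ and $u_n=2\db\phi_n$. Then $\partial u_n$ is real and
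\begin{equation}\label{EQ:HJ}
 \mathcal M_{\hbar_n}(u_n)=\hbar_n\Delta\phi_n+|\nabla\phi_n|^2=V_0 .
\end{equation}
Near infinity $\psi_n$ is positive and harmonic, and it has positive flux. Hence $\psi_n=a\log|z|+b+\mathcal O(|z|^{-1})$ with $a>0$, and $|u_n|=\mathcal O((|z|\log|z|)^{-1})$. So $u_n\in L^2$, and integration of \eqref{EQ:HJ} gives $\norm{u_n}_{L^2}^2=\int V_0$.

Harnack's inequality and the gradient estimate on discs of radius $\hbar_n$ give $|\nabla\phi_n|\leq C$, uniformly in $n$. So a subsequence of $\phi_n$ converges locally uniformly to a Lipschitz function $\phi$. As a vanishing viscosity limit of \eqref{EQ:HJ}, it satisfies $|\nabla\phi|^2=V_0$ at every point of differentiability \cite[Section~10.1]{Evans}. Thus $u_n$ converges weakly in $L^2$ to $u=2\db\phi$, and the norms converge as well. Hence the convergence is strong.
\end{proof}

\subsection{Proof of the main theorems}
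\begin{proof}[Proof of Theorem~\ref{Thm:Hierarchy} and Theorem~\ref{Thm:Description}]
Let $\hbar_n$, $t_n$ and $q_n$ be as in Theorem~\ref{Thm:Hierarchy}. For Theorem~\ref{Thm:Description} we may take $q_n=A$ and $t_n=t$. For fixed $n$ the flow \eqref{EQ:flow} is continuous on $L^2$. So we may replace $q_n$ by a Schwartz function while changing both $q_n$ and $\tilde q_n=\Fl_{\hbar_n}^{\,t_n}q_n$ by $o(1)$ in $L^2$. The limit we find will not depend on the subsequence, so we pass to subsequences freely. Let $s_n=\Sc_{\hbar_n}q_n$, and let $R_1$ be the number from Lemma~\ref{LE:direct}.

\emph{Step 1: time zero.} Let $\Xi$ be the limit from Lemma~\ref{LE:compactness} for $(q_n)$, and let $\sigma$ be a vague limit of $|s_n|^2dk$. We have $q_n\to0$ in $L^2(\C\setminus B_{R_0})$. By Lemma~\ref{LE:mass}, with the variables interchanged, we can normalise $\Xi$ so that $\Xi=kz+\mathcal O(|z|^{-1})$. By Lemma~\ref{LE:limit_equation} almost every slice $\Xi(\cdot,k)$ then solves \eqref{EQ:direct}. Almost all slices $\Xi(z,\cdot)$ are limit phases for $(s_n)$. So $\Xi$ is admissible by Lemma~\ref{LE:comparison}.

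Lemma~\ref{LE:mass} also gives $\db m_1\,dk\leq\sigma$. By \eqref{EQ:mass_m1} and the Plancherel identity,
\begin{equation*}
 \liminf_{n\to\infty}\int_{B_{R_1}}|s_n|^2\,dk\geq\sigma(B_{R_1})\geq\int A^2\,dz=\lim_{n\to\infty}\norm{s_n}_{L^2}^2 .
\end{equation*}
Therefore
\begin{equation}\label{EQ:tight}
 s_n\to0\qquad\text{in }L^2(\C\setminus B_{R_1}).
\end{equation}

\emph{Step 2: the functions $G_k$.} By Theorem~\ref{THM:model} and Lemma~\ref{LE:extension}, for almost every $k$ the set $\Lambda_k$ lies in the graph of exactly one $1$-Lipschitz function $G_k$. This function depends only on $A$. For any admissible function, almost every pair $\D_k\Xi(z,k)$ is compatible with $\Lambda_k$, by continuity on $Z_k$. So it lies on the graph of $G_k$. Conversely, a closed graph that contains almost all these pairs contains $\Lambda_k$. For $|k|>R_1$ we have $\db_k\Xi=0$, and hence $G_k=0$. This proves part $i)$ of Theorem~\ref{Thm:Description}.

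\emph{Step 3: time $t$.} The functions $\tilde q_n$ are Schwartz functions with transforms $e^{2it_n\im P/\hbar_n}s_n$. Let $\tilde\Xi$ be the limit from Lemma~\ref{LE:compactness} for $(\tilde q_n)$, and let $\rho$ be a vague limit of $|\tilde q_n|^2dz$. By \eqref{EQ:tight} and Lemma~\ref{LE:mass} we may assume that
\begin{equation}\label{EQ:time_t}
 \tilde\Xi(z,k)=kz+n_1(z)k^{-1}+\mathcal O(|k|^{-2}),\qquad0\leq\db n_1\,dz\leq\rho .
\end{equation}
If $X_n$ solves \eqref{EQ:limit_phase} in the variable $k$ with potential $e^{2it_n\im P/\hbar_n}s_n$, then $X_n-t_nP$ solves it with potential $s_n$. Hence, for almost every $z$,
\begin{equation*}
 U_z=\tilde\Xi(z,\cdot)-tP
\end{equation*}
is a limit phase for $(s_n)$. Lemma~\ref{LE:comparison} gives
\begin{equation}\label{EQ:final_comparison}
 J\big(U_z-\Xi(z',\cdot)\big)\geq0\qquad\text{for almost every }z'.
\end{equation}
By Fubini's theorem and continuity on $Z_k$, the pair $\D U_z(k)$ is compatible with $\Lambda_k$ for almost every $k$. So $U_z$ solves \eqref{EQ:inverse}, by Lemma~\ref{LE:extension}.

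This gives a solution for almost every $z$. We have $U_z=kz-tP+\Ca b_z$, where $b_z$ is supported in $\bar B_{R_1}$ and bounded in $L^2$ uniformly in $z$. Inequality \eqref{EQ:final_comparison} is preserved under weak limits in $H^1_{loc}$. Taking such limits gives a solution for every $z$.

\emph{Step 4: uniqueness.} Let $U$ and $U'$ be any solutions of \eqref{EQ:inverse} for $(t,z)$ and $(t',z')$. Since $G_k$ is $1$-Lipschitz, $J(U-U')\geq0$. For $|k|>R_1$ write $U-U'=\sum_jc_jk^j$. Then \eqref{EQ:area} gives
\begin{equation*}
 \sum_{j\geq1}j|c_{-j}|^2R_1^{-2j}\leq\sum_{j\geq1}j|c_j|^2R_1^{2j}.
\end{equation*}
The coefficients $c_j$ with $j\geq0$ are those of the polynomial $(z-z')k-(t-t')P(k)$. If $(t,z)=(t',z')$ we get $U=U'$ for $|k|>R_1$, which completes part $ii)$. In general we see that $M$ is Lipschitz, with constant $R_1^2$ in the variable $z$. By \eqref{EQ:time_t} we have $M(t,\cdot)=n_1$ almost everywhere. Thus $0\leq\db M\leq R_1^2$ and $\db M(t,z)\,dz\leq\rho$.

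\emph{Step 5: the total mass.} We apply Lemma~\ref{LE:large_parameter} in the variable $k\in B_{R_1}$, with $X_\lambda=\Xi(\lambda,\cdot)$ and $Y_\lambda=U_\lambda$. Its hypotheses hold by \eqref{EQ:Laurent}, \eqref{EQ:energy}, Lemma~\ref{LE:compactness} and \eqref{EQ:final_comparison}. With \eqref{EQ:mass_m1} it gives
\begin{equation*}
 \pi M(t,z)=\int_{B_{R_1}}\db_kU_z\,dk=\frac1z\int A^2+o(|z|^{-1}),
\end{equation*}
first for almost every large $z$ and then for all large $z$ by continuity. Stokes' theorem now yields $\int\db M(t,z)\,dz=\int A^2$. This completes part $iii)$.

On the other hand $\rho(\C)\leq\lim\norm{\tilde q_n}_{L^2}^2=\int A^2$. Hence $\rho=\db M(t,z)\,dz$, and no mass escapes to infinity. The convergence therefore holds against all bounded continuous functions, which proves Theorem~\ref{Thm:Hierarchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The function $A=\frac12\sqrt{V_0}$ satisfies Assumption~\ref{Assumption}. Let $M$ be given by Theorem~\ref{Thm:Description} for $P(k)=k^3$, and set $V=4\db M$. Then $V$ is bounded and non-negative, $\int V(t)=\int V_0$, and $t\mapsto\langle V(t),\varphi\rangle$ is continuous. It therefore suffices to show that whenever $\hbar_n\to0$ and $t_n\to t$, a subsequence of $\langle V^{\hbar_n}(t_n),\varphi\rangle$ converges to $\langle V(t),\varphi\rangle$.

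Take the convergent subsequence $u_n$ from Lemma~\ref{LE:Miura}, and put $\tilde q_n=\Fl_{\hbar_n}^{\,t_n}(u_n/2)$. By Theorem~\ref{Thm:NPT},
\begin{equation*}
 \langle V^{\hbar_n}(t_n),\varphi\rangle=-4\hbar_n\int\tilde q_n\,\partial\varphi\,dz+4\int|\tilde q_n|^2\varphi\,dz .
\end{equation*}
The first term is $\mathcal O(\hbar_n)$, since $\tilde q_n$ is bounded in $L^2$. The second converges to $\langle V(t),\varphi\rangle$ by Theorem~\ref{Thm:Hierarchy}.
\end{proof}

\end{document}
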